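\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\BB}{\mathfrak{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Chow rings of non-split exceptional groups.}
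\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow ring of every group of type $G_2$ or $F_4$, and of every
strongly inner simply connected group of type $E_6$, over a field of characteristic zero.
We do the same for strongly inner $E_7$ away from the prime $2$, and for $E_8$ away from $2$ and $3$.
The generators are obtained from cohomological invariants by Milnor operations.
\end{abstract}

\maketitle


\section{Introduction}

Let $G_s$ be a split simple simply connected group over a field $k$ of characteristic zero.
Let $G={}_\xi G_s$ be its inner twist by a class $\xi\in H^1(k,G_s)$.
Such groups are called strongly inner, and every group of type $G_2$, $F_4$ or $E_8$ is one of them.
Consider the Chow ring $\CH^*(G)$ of the variety $G$ and put $\Ch^*(G)=\CH^*(G)/p$ for a prime $p$.

If $G$ is split, then $\CH^*(G)$ is a quotient of the Chow ring of the variety of Borel subgroups \cite{Gr58},
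and it is known for all types (see \cite{Kac}, \cite{KN}).
The quasi-split case, with coefficients in a field, was settled by Ananyevskiy and Geldhauser \cite{AG}.
Much less is known when there is no Borel subgroup over $k$.
Karpenko and Merkurjev \cite{KM} showed that $\CH^*(SL_1(D))=\zz[h]/(ph,h^p)$, $\deg h=p+1$,
for a division algebra $D$ of prime degree $p$.
We know of no such computation for an anisotropic exceptional group.

Zainoulline \cite{Za} proposed the twisted $\gamma$-filtration on $K_0(G_s)$ as an approximation
to the $\gamma$-ring of the inner form $G$.
For the groups considered here both rings reduce to $\zz$, because $K_0(G_s)=K_0(G)=\zz$ (see \cite{Pa}).
In this paper we determine the Chow ring itself. It does depend on $\xi$,
but only through the vanishing of the cohomological invariants of $\xi$.

Call $G$ \emph{$p$-split} if it splits over a finite extension of degree prime to $p$.
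In the cases below this means that the $p$-component of the Rost invariant of $\xi$ is zero (see \cite{DG}).
Let $f_5$ denote the degree $5$ invariant of Albert algebras.

\begin{thm}\label{main}
Let $(G_s,p)$ be a pair from the table below.
Then the $p$-primary part of $\CH^{>0}(G)$ is killed by $p$.
If $G$ is $p$-split, then $\Ch^*(G)=\ff_p[x_{p+1}]/(x_{p+1}^p)$.
Otherwise $\Ch^*(G)$ is as follows, where $x_i$ has codimension $i$.

\vspace{1ex}
\noindent
{\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$G_s$ & $p$ & $\Ch^*(G)$ \\ \hline
$G_2$, $E_6$ & $2$ & $\ff_2[x_3,x_5]/(x_3^4,x_5^2)$ \\
$F_4$, $f_5(\xi)=0$ & $2$ & $\ff_2[x_3,x_5,x_{15}]/(x_3^4,x_5^2,x_{15}^2)$ \\
$F_4$, $f_5(\xi)\ne 0$ & $2$ & $\ff_2[x_3,x_5,x_{15},x_{23}]/(x_3^4,x_5^2,x_{15}^2,x_{23}^2)$ \\
$F_4$, $E_7$ & $3$ & $\ff_3[x_4,x_{10}]/(x_4^9,x_{10}^3)$ \\
$E_6$ & $3$ & $\ff_3[x_4,x_{10},x_{13}]/(x_4^9,x_{10}^3,x_{13}^3)$ \\
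$E_8$ & $5$ & $\ff_5[x_6,x_{26}]/(x_6^{25},x_{26}^5)$
\end{tabular}}
\end{thm}

The group $\CH^{>0}(G)$ is torsion, and only the torsion primes of $G_s$ occur in it.
So the theorem gives the integral Chow ring for $G_2$, $F_4$ and $E_6$,
the ring $\CH^*(G)[\tfrac12]$ for $E_7$, and the ring $\CH^*(G)[\tfrac16]$ for $E_8$.
We do not treat the pairs $(E_7,2)$, $(E_8,2)$ and $(E_8,3)$.

The proof rests on a construction that works for any linear algebraic group.
To a cohomological invariant $a$ of degree $n$ modulo $p$ and a set $I$ of $n-2$ positive integers
it attaches a class $\theta_I(a)$ of codimension $1+\sum_{i\in I}p^i$ (see Definition~\ref{theta}).
These classes have three properties.
\begin{itemize}
\item[(i)] They are primitive, killed by $p$ and equivariant for conjugation.
Hence they exist on every twist ${}_\xi G_s$.
\item[(ii)] On an elementary abelian subgroup they are given by Moore determinants (see Proposition~\ref{moore}).
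\item[(iii)] For the anisotropic groups in the table, a monomial in these classes is a zero-cycle of degree
prime to $p$ (see Proposition~\ref{degree}).
\end{itemize}
Property (iii) leads to a decomposition of the diagonal of $G$.
That step is taken from \cite[\S7]{KM}, where the role of (iii) is played by a theorem of Rost on norm varieties.
We prove (iii) by localization at a self-centralizing finite subgroup.
The construction of $\theta_I(a)$ is an equivariant version of Voevodsky's use of Milnor operations on
\v{C}ech simplicial schemes \cite{Vo11} and of Rost's basic correspondence \cite{Ro}.
The finite subgroups of rank $3$ and the Milnor operations on them were used for another purpose in \cite{PY}.

At the end of the paper we decompose the motives of compactifications of $G$ (see~\ref{motive}).
We also show that for the compact real groups $G_2$ and $F_4$ the ring $\CH^*(G)/2$
is the mod $2$ cohomology of the Lie group $G(\rr)$ (see~\ref{real}).


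\section{Preliminaries.}

Here we fix the notation and collect the known results that will be used.

\begin{ntt}\label{pclosure}
For a field $K$ let $K_p$ be the fixed field of a Sylow $p$-subgroup of its absolute Galois group.
The map $\Ch^*(V)\to\Ch^*(V_{K_p})$ is injective for every $K$-variety $V$.
So classes defined over $K$ span $\Ch^*(V)$, or satisfy a relation, as soon as they do so over $K_p$.
We call $G$ \emph{$p$-anisotropic} if $G_{k_p}$ is anisotropic.
\end{ntt}

\begin{ntt}\label{fibr}
Let $V\to W$ be a smooth morphism of smooth varieties.
If some classes in $\Ch^*(V)$ span the Chow group of the fibre over every point of $W$,
then they generate $\Ch^*(V)$ as a $\Ch^*(W)$-module.
This follows from the localization sequence by noetherian induction on $W$.
\end{ntt}

\begin{ntt}\label{ideal}
Let $X$ be a smooth projective $k$-scheme whose closed points have degrees divisible by $p$.
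For a smooth variety $V$ let $N_X(V)$ be the image of the push-forward $\Ch(X\times V)\to\Ch(V)$.
It is spanned by the classes of subvarieties $Z$ such that $X$ has a point over $k(Z)_p$.
It is an ideal, it is preserved by pull-backs, and for projective $V$ its zero-cycles have degree $0\in\ff_p$.

Suppose that for every point $t\in X$ the group $\Ch(V_{k(t)})$ is spanned by classes defined over $k$.
Then $N_X(V)=0$. Indeed, by \ref{fibr} the group $\Ch(X\times V)$ is spanned by external products
$\alpha\times b$, and such a product is sent to $\deg(\alpha)\,b=0$.
\end{ntt}

\begin{ntt}\label{equiv}
For a linear algebraic group $G$ fix an open subset $U$ of a representation on which $G$ acts freely
with quasi-projective quotient. We assume that the complement of $U$ has codimension larger than
all degrees and weights under consideration, and we use the same $U$ for subgroups of $G$.
For a smooth $G$-variety $V$ put $H_G^{j,w}(V)=H^{j,w}((U\times V)/G)$ and define $\CH_G^*(V)$ in the same way.
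Every $G$-torsor $\xi$ gives a natural ring homomorphism $\CH^*_G(V)\to\CH^*({}_\xi V)$.

A group always acts on itself by conjugation.
A class $b$ on $G$ is \emph{primitive} if its pull-back under the multiplication is $b\times1+1\times b$.
Primitive classes in $\Ch^{>0}(G)$ are invariant under translations by $G(k)$.
\end{ntt}

\begin{ntt}\label{compact}
Fix a smooth projective toroidal $G_s\times G_s$-equivariant compactification $\bar G_s$ of $G_s$ over $\qq$.
It exists and it is cellular (see \cite[\S6]{KM}).
Each boundary orbit maps equivariantly to a variety of proper parabolic subgroups of $G_s$.

Put $\bar G={}_\xi\bar G_s$. Then $G$ is isotropic over the residue field of each point of $\bar G\setminus G$.
Hence for $p$-anisotropic $G$ there are well-defined degree maps from $\Ch_0(G)$ and $\Ch_0(G\times G)$ to $\ff_p$.
We extend them by zero to cycles of positive dimension.
\end{ntt}

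\begin{ntt}\label{invar}
Let $\Inv^n(G)$ be the group of invariants $H^1(-,G)\to H^n(-,\mu_p^{\otimes(n-1)})$.
For the pairs in Theorem~\ref{main} the $p$-component of the Rost invariant has order $p$.
We denote it by $r\in\Inv^3(G_s)$.
It is compatible with the standard inclusions $G_2\subset F_4\subset E_6\subset E_7$.

In each case of the following table $G_s(\CC)$ contains a subgroup $A\simeq(\zz/p)^\ell$
that equals its own centralizer (see \cite{Gri}).

\vspace{1ex}
\noindent
\begin{tabular}{l|l|l}
$(G_s,p)$ & $\ell$ & Invariants \\ \hline
$(G_2,2)$, $(F_4,3)$, $(E_8,5)$ & $3$ & $r$ \\
$(E_6,3)$ & $4$ & $r$, $g_4$ \\
$(F_4,2)$ & $5$ & $r$, $f_5$ \\
$(Spin_9,2)$ & $5$ & $r$, $f_4$, $f_5$
\end{tabular}

\vspace{1ex}
\noindent
The index of an invariant is its degree.
For $Spin_9\subset F_4$ the subgroup $A$ and the invariants $r$, $f_5$ are those of $F_4$.
The quadratic form of a $Spin_9$-torsor has the shape $\langle1\rangle\perp\lambda\pi$ with $\pi$ a $3$-fold Pfister form,
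and $f_4=e_3(\pi)\cup(\lambda)$.

All these invariants are defined over $\qq$.
There is a basis $u_1,\ldots,u_\ell$ of the characters of $A$ such that each listed invariant of degree $n$
restricts on $A$ to a non-zero multiple of $u_1\cup\ldots\cup u_n$
(see \cite[Part I, \S18, \S22]{GMS} and \cite{Ga}).
\end{ntt}

\begin{ntt}\label{tits}
Let $(G_s,p)$ be as in Theorem~\ref{main} and suppose that $G$ is not $p$-split.
By the classification of Tits $p$-indexes \cite{DG}, $G$ is $p$-anisotropic with three exceptions:
\begin{itemize}
\item $(E_7,3)$, where $G$ has rank $1$ over $k_p$;
\item $(F_4,2)$ with $f_5(\xi)=0$, where $G$ has rank $1$ over $k_p$;
\item $(E_6,2)$, where $G$ has rank $2$ over $k_p$ and relative root system $A_2$.
\end{itemize}
Over $k_p$ the class $\xi$ comes from $F_4$ in the first case and from $G_2$ in the other two.
A strongly inner group of type $E_6$ is the isometry group of the norm of an Albert algebra (see \cite{Ga}).
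\end{ntt}


\section{Cycles attached to cohomological invariants.}

This section defines the classes $\theta_I(a)$ and evaluates them on finite subgroups.
Until Example~\ref{gens}, $G$ is any linear algebraic group over $k$ and $n\ge2$.
Coefficients are $\zz/p$ unless indicated.
We write $Q_i$ for the motivic Milnor operation of bidegree $(2p^i-1,p^i-1)$ (see \cite{Vo03}).
The operation $Q_0$ is the reduction of the integral Bockstein $\tilde\beta$.

\begin{ntt}\label{cech}
Put $B=U/G$, $S=B\times B$ and $Y=(U\times U)/G$.
The projection $Y\to S$ is smooth and surjective.
Let $Y_\bullet$ be its \v{C}ech simplicial scheme and let $C$ be the cone of $Y_\bullet\to S$.
We denote the boundary map from the cohomology of $Y_\bullet$ to the reduced cohomology of $C$ by $\partial$.

We have $Y_q=(U\times U\times G^q)/G$.
Forgetting the second factor $U$ maps $Y_\bullet$ to the bar construction of the group scheme $(U\times G)/G$ over $B$.
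This identifies $H^{j,w}(Y_q)$ with $H_G^{j,w}(G^q)$.
In the spectral sequence of the skeletal filtration the first differential from $Y_0$ to $Y_1$ is therefore zero,
and the cocycles on $Y_1$ are the primitive classes.
So, with any coefficients, we get a natural homomorphism
$$
\sigma\colon \ker\big(H^{j+1,w}(Y_\bullet)\to H^{j+1,w}(Y)\big)\to H_G^{j,w}(G)
$$
with primitive values. It is induced by restriction to the $1$-skeleton,
so it commutes with stable operations up to sign.
\end{ntt}

\begin{ntt}\label{delta}
Let $\KK$ be the cone of $\zz/p(n-1)\to R\epsilon_*\mu_p^{\otimes(n-1)}$,
where $\epsilon$ is the map from the \'etale to the Nisnevich site.
By the Beilinson--Lichtenbaum theorem \cite{Vo11}, $\KK$ has no cohomology in degrees below $n$.
Its $n$-th cohomology sheaf is $\HH^n=R^n\epsilon_*\mu_p^{\otimes(n-1)}$.
The \'etale cohomology of $C$ vanishes, since $Y\to S$ has sections \'etale locally. Hence
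$$
H^{n+1,n-1}(C)\simeq H^n(C,\KK)=\ker\big(H^0(S,\HH^n)\to H^0(Y,\HH^n)\big).
$$

Let $a\in\Inv^n(G)$. Its value on the generic fibre of $U\to B$ is unramified \cite[Part I, App.~C]{GMS},
so we may view $a$ as an element of $H^0(B,\HH^n)$.
The two $G$-torsors over $S$ become isomorphic over $Y$.
Thus $\pr_2^*a-\pr_1^*a$ lies in the kernel above and gives a class
$$
\delta(a)\in H^{n+1,n-1}(C).
$$
\end{ntt}

\begin{dfn}\label{theta}
Let $I$ be a set of $n-2$ positive integers.
Put $m=1+\sum_{i\in I}p^i$ and let $Q_I$ be the product of the $Q_i$, $i\in I$, in increasing order.
Then $\tilde\beta Q_I\delta(a)$ lies in $H^{2m+2,m}(C,\zz)$.
The groups $H^{j,m}$ of a smooth variety vanish for $j>2m$.
Therefore $\partial\colon H^{2m+1,m}(Y_\bullet,\zz)\to H^{2m+2,m}(C,\zz)$ is bijective,
and $\sigma$ is defined on its whole source. We set
$$
\theta_I(a)=\sigma\,\partial^{-1}\tilde\beta Q_I\delta(a)\in\CH_G^m(G).
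$$
\end{dfn}

By construction $\theta_I(a)$ is primitive and killed by $p$.
It commutes with extension of the base field and with restriction to subgroups.

\begin{ntt}
Let $k=\CC$ and $A=(\zz/p)^\ell$. We view the basic characters as classes $u_j\in H^{1,1}(U/A)$ and put $c_j=Q_0u_j$.
Then $\Ch^*_A(A)$ is the ring of functions on $A$ with values in $\ff_p[c_1,\ldots,c_\ell]$.
We write elements of $A$ as $t=(t_1,\ldots,t_\ell)$, where $t_j\in\ff_p$.
\end{ntt}

\begin{prop}\label{moore}
Let $A\subset G$ and suppose that $a|_A=u_1\cup\ldots\cup u_n$.
Then the restriction of $\theta_I(a)$ to $\Ch_A^m(A)$ is, up to sign, the linear function
$$
t\mapsto\det\begin{pmatrix}
t_1&\cdots&t_n\\
c_1&\cdots&c_n\\
c_1^{p^i}&\cdots&c_n^{p^i}
\end{pmatrix},
$$
where the last row is repeated for each $i\in I$.
\end{prop}

\begin{proof}
We may assume that $G=A$. Let $\omega=u_1\cdots u_n\in H^n_\et(B)$ and consider
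$$
\omega'=\pr_2^*\omega-\pr_1^*\omega\in H^n_\et(S)=H^n_\et(Y_\bullet).
$$
It vanishes on $Y$, so its image in $H^n(Y_\bullet,\KK)\subset H^0(Y,\HH^n)$ is zero.
Hence $\omega'$ lifts to a unique class $\delta'\in H^{n,n-1}(Y_\bullet)$, and $\delta'$ also vanishes on $Y$.
The image of $\omega'$ in $H^0(S,\HH^n)$ is $\pr_2^*a-\pr_1^*a$.
Comparing the long exact sequences of the two cones $C$ and $\KK$ gives $\partial\delta'=\pm\delta(a)$.
Thus $\theta_I(a)=\pm Q_0Q_I\sigma(\delta')$ modulo $p$.

The class $\sigma(\delta')$ lies in $H_A^{n-1,n-1}(A)$, where motivic and \'etale cohomology agree.
So it equals $\sigma(\omega')$.
Since $A$ is abelian, $Y_\bullet$ has the cohomology of the product of $B$ with the bar construction of $A$.
Let $v_j\in H^1(A,\ff_p)$ be the $j$-th character, viewed as a class on the second factor.
The two $A$-torsors are identified over $Y$, and over the component $t\in A$ of $Y_1$
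the two resulting identifications differ by $t$.
Hence, up to a common sign of the $v_j$, we have $\pr_1^*u_j=u_j$ and $\pr_2^*u_j=u_j+v_j$.
Taking the part of $\prod(u_j+v_j)-\prod u_j$ that is linear in $v$, we get
$$
\sigma(\omega')(t)=\pm\sum_{j=1}^n(-1)^jt_j\,u_1\cdots\widehat{u_j}\cdots u_n.
$$
Over $\CC$ the $Q_i$ are derivations with $Q_iu_j=c_j^{p^i}$ and $Q_ic_j=0$.
Applying $Q_0Q_I$ gives the expansion of the determinant along its first row.
\end{proof}

\begin{ex}\label{gens}
The generators in Theorem~\ref{main} are the twists by $\xi$ of the classes
$$
x_{p+1}=\theta_{\{1\}}(r),\qquad x_{p^2+1}=\theta_{\{2\}}(r),\qquad x_{13}=\theta_{\{1,2\}}(g_4),
$$
$$
x_{15}=\theta_{\{1,2,3\}}(f_5),\qquad x_{23}=\theta_{\{1,2,4\}}(f_5).
$$
They are defined over $\qq$. For $Spin_9$ we also use $x_7=\theta_{\{1,2\}}(f_4)$.
We abbreviate $x=x_{p+1}$ and $y=x_{p^2+1}$.
\end{ex}

\begin{lem}\label{split}
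Let $(G_s,p)$ be as in Theorem~\ref{main}. If $G$ is $p$-split, then $\Ch^*(G)=\ff_p[x]/(x^p)$.
\end{lem}

\begin{proof}
By \ref{pclosure} we may assume that $G=G_s$.
The ring $\Ch^*(G_s)$ does not depend on the field, and it has the form $\ff_p[z]/(z^p)$ with $\deg z=p+1$ (see \cite{Kac}).
So it suffices to show that $x\ne0$ in $\Ch^*(G_s)$ for $k=\CC$.

Since $H^{5,2}(S)=0$, we have $Q_0\delta(r)=\partial\eta$ for some $\eta\in H^{4,2}(Y_\bullet)$.
Since $H^{4,2}(S)\to H^{4,2}(Y)$ is onto, we may choose $\eta$ to vanish on $Y$.
Put $\kappa=\sigma(\eta)\in H^{3,2}_G(G)$. Then $x=\pm Q_1\kappa$ in $\Ch_G^{p+1}(G)$.

Now pass to singular cohomology. This commutes with $Q_1$ (see \cite[\S3.4]{Vo10}).
By \ref{invar}, $G$ contains a subgroup $(\zz/p)^3$ on which $r$ is a non-zero multiple of $u_1\cup u_2\cup u_3$.
By Proposition~\ref{moore} the equivariant singular class of $x$ is non-zero.
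Hence so is the class of $\kappa$ in $H^3_G(G(\CC),\ff_p)$.
This group equals $H^3(G(\CC),\ff_p)=\ff_p$, because $G(\CC)$ is $2$-connected and has a fixed point.
For our pairs $(G_s,p)$ the operation $Q_1$ is non-zero on $H^3(G(\CC),\ff_p)$ (see \cite[Ch.~VII]{MT}).
Therefore $x\ne0$ in $\Ch^*(G_s)$.
\end{proof}


\section{Anisotropic groups.}

We now write the class of a point as a monomial in primitive classes and deduce the Chow ring from this.

\begin{ntt}\label{bs}
In the cases of \ref{invar} consider the following classes $b_1,\ldots,b_\ell\in\Ch^*_{G_s}(G_s)$.

\vspace{1ex}
\noindent
\begin{tabular}{l|l|l}
$(G_s,p)$ & $b_1,\ldots,b_\ell$ & $(p-1)\sum_j\deg b_j$ \\ \hline
$(G_2,2)$, $(F_4,3)$, $(E_8,5)$ & $x$, $x^p$, $y$ & $2(p^3-1)=14,\ 52,\ 248$ \\
$(E_6,3)$ & $x$, $x^3$, $y$, $x_{13}$ & $78$ \\
$(F_4,2)$ & $x$, $x^2$, $y$, $x_{15}$, $x_{23}$ & $52$ \\
$(Spin_9,2)$ & $x$, $x^2$, $y$, $x_7$, $x_{15}$ & $36$
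\end{tabular}

\vspace{1ex}
\noindent
In each row the classes are primitive and have distinct degrees, and the last column is $\dim G_s$.
\end{ntt}

\begin{lem}\label{indep}
The restrictions of $b_1,\ldots,b_\ell$ to $A$ are linear forms $L_1,\ldots,L_\ell$ in $t$.
They are linearly independent over the field $\ff_p(c_1,\ldots,c_\ell)$.
\end{lem}

\begin{proof}
We use Proposition~\ref{moore}. For given $n$ put $c^{(i)}=(c_1^{p^i},\ldots,c_n^{p^i})$.
The vectors $c^{(0)},\ldots,c^{(n-1)}$ are linearly independent, as their determinant is the Moore determinant.

Since $t_j^p=t_j$, the functions $x$, $y$, $x^p$ are non-zero multiples of the $3\times3$ determinants
$$
\det(t,c^{(0)},c^{(1)}),\qquad\det(t,c^{(0)},c^{(2)}),\qquad\det(t,c^{(1)},c^{(2)}).
$$
Their common kernel is $t_1=t_2=t_3=0$. On this kernel $x_{13}$ and $x_7$ are non-zero multiples of $t_4$.
If also $t_4=0$, then $x_{15}$ is a non-zero multiple of $t_5$.
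This settles all cases but $(F_4,2)$.
There the common kernel of $x_{15}$ and $x_{23}$ is spanned by $c^{(0)},c^{(1)},c^{(2)}$,
and it meets the subspace $t_1=t_2=t_3=0$ trivially.
\end{proof}

\begin{prop}\label{degree}
Let $(G_s,p)$ be as in \ref{bs} and let $G$ be $p$-anisotropic. Then
$$
\deg\,(b_1\cdots b_\ell)^{p-1}\ne0\quad\text{in }\ff_p.
$$
\end{prop}

\begin{proof}
Extend each $b_j$ to a class $\bar b_j\in\Ch^*_{G_s}(\bar G_s)$ over $\qq$.
The degree in question is that of the twist of $(\bar b_1\cdots\bar b_\ell)^{p-1}$ on $\bar G$.
It can be computed over an algebraic closure, where $\xi$ is trivial.
So it equals the degree of the same product on $\bar G_s$ over $\CC$, which we compute $A$-equivariantly.

Suppose that $A$ fixes a boundary point. By \ref{compact} it then lies in a proper parabolic subgroup,
hence in a proper Levi subgroup, and its centralizer is infinite. This is not the case.
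So the fixed locus of $A$ on $\bar G_s$ is $A$ itself.
At each fixed point the tangent representation is the Lie algebra of $G_s$.
It has no zero weight, so its Euler class $\varepsilon\in\ff_p[c_1,\ldots,c_\ell]$ is non-zero.
By the localization formula the degree equals $\Phi/\varepsilon$, where
$$
\Phi=\Phi(L_1,\ldots,L_\ell)=\sum_{t\in\ff_p^\ell}L_1(t)^{p-1}\cdots L_\ell(t)^{p-1}.
$$

We claim that $\Phi$ does not change when we add a multiple of $L_j$ to $L_i$, $i\ne j$.
Each new term is divisible by $L_j^p$, which agrees on $\ff_p^\ell$ with a linear form.
So each new term agrees with a polynomial of degree less than $\ell(p-1)$, and its sum over $\ff_p^\ell$ is zero.
This proves the claim. Also $\Phi$ is homogeneous of degree $p-1$ in each $L_j$, and $\Phi(t_1,\ldots,t_\ell)=(-1)^\ell$.
Hence $\Phi=(-1)^\ell\det(L_1,\ldots,L_\ell)^{p-1}$, which is non-zero by Lemma~\ref{indep}.
\end{proof}

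For the rest of the section $(G_s,p)$ is one of the five exceptional pairs of \ref{bs}.
We denote the identity element of $G$ by $e$.

\begin{lem}\label{points}
Let $K=K_p$ be an extension of $k$ such that $G_K$ is anisotropic.
Then $[g]=[e]$ in $\CH_0(G_K)$ for every $g\in G(K)$.
\end{lem}

\begin{proof}
Recall that $R$-equivalent points have the same class, and that the points $R$-equivalent to $e$ form a subgroup.

First let $G_s$ be of type $G_2$, $F_4$ or $E_8$.
The element $g$ is semisimple, so it lies in a maximal $K$-torus $T$.
The pair $(G_K,T)$ is the twist of a split pair $(G_s,T_s)$ by a cocycle with values in the normalizer of $T_s$.
Its image in the Weyl group $W$ is a $p$-group.
Let $H_s\supset T_s$ be a semisimple subgroup whose Weyl group has index prime to $p$ in $W$.
After conjugation the cocycle takes values in $H_s$.
So $g$ lies in a subgroup $H$ which is the twist of $H_s$ by an $H_s$-torsor.

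\emph{The pairs $(G_2,2)$, $(F_4,3)$, $(E_8,5)$.}
Here $p^3\nmid|W|$, and we take the Borel--de Siebenthal subgroup
$$
H_s=(SL_p\times SL_p)/\mu_p,\qquad\mu_p=\{(\zeta,\zeta^j)\},\quad p\nmid j.
$$
Then $H=(SL_1(D)\times SL_1(D'))/\mu_p$, where $D$ and $D'$ have degree $p$ and $[D']=j[D]$.
The boundary of $g$ in $H^1(K,\mu_p)=K^\times/K^{\times p}$ becomes trivial in $H^1(K,SL_1(D))$.
So it is a norm from a maximal \'etale subalgebra $E\subset D$, and $E$ also embeds in $D'$.
The formula
$$
s\mapsto\big(s/\nu,(s/\nu)^j\big),\qquad\nu^p=N_{E/K}(s),
$$
defines a homomorphism from the rational torus $R_{E/K}(\Gm)$ to $H$.
The image of $s$ has boundary $N_{E/K}(s)^{\pm1}$.
Hence $g$ is $R$-equivalent to an element that lifts to $SL_1(D)\times SL_1(D')$.
By Wang's theorem \cite{Wa} the rational points of these two groups are products of commutators of $D^\times$ and $D'^\times$.
So they are $R$-equivalent to $e$.

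\emph{The pair $(F_4,2)$.}
Take $H_s=Spin_9$. Then $H=Spin(q)$, where $q=\langle1\rangle\perp\lambda\pi$ is a neighbour of the
Pfister form $\rho=\langle1,\lambda\rangle\otimes\pi$.
It suffices to know that $H$ is stably rational. We recall the standard argument.
Over any field the spinor norms of $q$ are the non-zero values of $\rho$.
One inclusion holds because $\rho$ is multiplicative.
The other follows from Knebusch's norm principle, since each value of $\rho$ is a norm from a
quadratic \'etale algebra that splits $\rho$.
Let $\Gamma$ be the even Clifford group of $q$. It is a $\Gm$-torsor over $SO(q)$, hence rational.
Consider the variety of pairs $(\gamma,v)$, $\gamma\in\Gamma$, such that the spinor norm of $\gamma$ is $\rho(v)$.
Both projections have rational sections.
So this variety is birational to $\Gamma\times\mathbb{A}^{15}$ and to $H\times\mathbb{A}^{16}$.

\emph{The pair $(E_6,3)$.}
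Now $G_K$ is the isometry group of the norm $N$ of an Albert division algebra $J$.
The element $g(1)$ lies in a cubic subfield $E\subset J$, and $E$ has no quadratic extensions.
So $g(1)=w^2$ with $w\in E$, and after a change of sign $N(w)=1$.
The operator $U_w$ lies in the image of the norm one torus of $E$, which is rational because it has dimension $2$.
The element $U_w^{-1}g$ fixes $1$, so it lies in $\Aut(J)$.
It is $R$-equivalent to $e$ by the case $(F_4,3)$.
\end{proof}

For $M=(m_1,\ldots,m_\ell)$ with $0\le m_j\le p-1$ put
$b^M=\prod b_j^{m_j}$ and $M^*=(p-1-m_j)_j$.

\begin{thm}\label{aniso}
Let $G$ be $p$-anisotropic. Suppose that $\Ch^*(G_K)$ is spanned by classes defined over $k$
whenever $G_K$ is isotropic. Then the monomials $b^M$ form a basis of $\Ch^*(G)$,
and $\Ch^*(G)$ has the presentation given in Theorem~\ref{main}.
\end{thm}

\begin{proof}
Let $X$ be the scheme of proper parabolic subgroups of $G$. By \ref{ideal} we have $N_X(G)=0$.
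In other words, $[Z]=0$ whenever $G$ is isotropic over $k(Z)_p$.

Let $g\in G$ be a closed point with residue field $K$. If $G$ is isotropic over $K_p$, then $[g]=0$.
Otherwise Lemma~\ref{points} and \ref{pclosure} give $[g]=[e]$ in $\Ch_0(G_K)$,
and so $[g]=[K:k]\,[e]$ in $\Ch_0(G)$. Thus $\Ch_0(G)=\ff_p[e]$. By Proposition~\ref{degree},
$$
(b_1\cdots b_\ell)^{p-1}=\lambda[e],\qquad\lambda\in\ff_p^\times.
$$
As in \cite[\S7]{KM}, we pull this back along $(g,h)\mapsto g^{-1}h$. Since the $b_j$ are primitive, we obtain
\begin{equation}\label{diag}
\lambda[\Delta]=\prod_j(1\times b_j-b_j\times1)^{p-1}=\sum_Mb^M\times b^{M^*}
\end{equation}
in $\Ch^*(G\times G)$, where $\Delta$ is the diagonal.

Let $Z\subset G$ be a closed subvariety and let $\bar Z$ be its closure in $\bar G$.
Cap \eqref{diag} with $[Z\times G]$. The resulting equality extends to $\bar Z\times G$
up to a cycle on $(\bar Z\setminus Z)\times G$. Now push forward along the proper map $\bar Z\times G\to G$.
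By \ref{compact} the extra cycle lands in $N_X(G)=0$. Hence for all $u\in\Ch^*(G)$
\begin{equation}\label{expand}
\lambda u=\sum_M\deg(b^Mu)\,b^{M^*}.
\end{equation}
So the $b^M$ span $\Ch^*(G)$, and the pairing $(u,v)\mapsto\deg(uv)$ is non-degenerate.
Pairing with external products shows that $\Ch^*(G)\otimes\Ch^*(G)\to\Ch^*(G\times G)$ is injective.
Therefore $\Ch^*(G)$ is a graded Hopf algebra.

Let $\Lambda$ be the graded coalgebra of polynomials of degree less than $p$ in each of $\ell$ primitive
variables, of the same degrees as the $b_j$. Its primitive elements are the linear polynomials.
Evaluation at the $b_j$ is a surjective map of coalgebras $\Lambda\to\Ch^*(G)$.
A non-zero homogeneous element of least degree in its kernel would be primitive, hence a multiple of one variable.
But each $b_j$ divides $\lambda[e]\ne0$. So the $b^M$ form a basis.

It follows that every primitive class is a linear combination of the $b_j$.
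The classes $x^{p^2}$, $y^p$, $x_{13}^3$, $x_{15}^2$ and $x_{23}^2$ are primitive,
and in each row of \ref{bs} their degrees differ from those of the $b_j$.
Hence they vanish, which gives the presentation.
\end{proof}

\begin{cor}\label{four}
The presentations of Theorem~\ref{main} hold for $(G_2,2)$, $(F_4,3)$, $(E_6,3)$ and $(E_8,5)$.
\end{cor}

\begin{proof}
For these pairs an isotropic group is $p$-split by \ref{tits}.
So Lemma~\ref{split} supplies the hypothesis of Theorem~\ref{aniso}.
\end{proof}


\section{Isotropic groups and applications.}

We treat the three exceptions of \ref{tits} by reducing them to $G_2$ and $F_4$.
Then we complete the proof of Theorem~\ref{main} and draw two consequences.

\begin{ntt}\label{levi}
Let $G$ be one of these exceptions. By \ref{pclosure} we may assume that $k=k_p$.
Let $H\subset G$ be the twist of the subgroup $F_4$ or $G_2$ from which $\xi$ comes.
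So $H=\Aut(J)$ for an Albert division algebra $J$, or $H=\Aut(O)$ for an octonion division algebra $O$.
The classes $x$ and $y$ on $G$ restrict to the classes $x$ and $y$ on $H$.

The group $H$ lies in a Levi subgroup $L$ of a minimal parabolic subgroup $P$.
There is a representation of $L$ with a vector $v$ whose orbit is open and whose stabilizer is $H$:

\vspace{1ex}
\noindent
\begin{tabular}{l|l|l}
$(G_s,p)$ & $L$ & $v$ \\ \hline
$(E_7,3)$ & the structure group of $J$ & $1\in J$ \\
$(F_4,2)$ & $\Gm\cdot Spin_7$, acting on spinors & $1\in O$ \\
$(E_6,2)$ & related triples of similitudes of $O$ & $(1,1)\in O\oplus O$
\end{tabular}

\vspace{1ex}
\noindent
Let $\BB$ be the variety of Borel subgroups of $G$ and let $\varphi\colon G\to G/P$ be the projection.
\end{ntt}

\begin{lem}\label{span}
The group $\Ch^*(G)$ is spanned by the products $x^iy^j\varphi^*[Z]$,
where $i<p^2$, $j<p$ and $Z$ is the closure of a relative Bruhat cell of $G/P$.
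The monomials $x^iy^j$ are linearly independent.
\end{lem}

\begin{proof}
The last claim follows by restriction to $H$, using Corollary~\ref{four}.

The fibre of $L\to L/H$ over a $K$-point is an $H$-torsor. We claim that it is trivial over $K_p$.
For $E_7$, every invertible element of $J\otimes K_p$ is a square $w^2=U_w(1)$.
In the other two cases the torsor becomes trivial as a $G$-torsor, so its Rost invariant is zero,
and octonion algebras are classified by this invariant.

So over $K_p$ each fibre is a translate of $H$. By Corollary~\ref{four} and \ref{pclosure},
the monomials $x^iy^j$ span its Chow group.
Since $L/H$ is open in an affine space, \ref{fibr} shows that they span $\Ch^*(L_K)=\Ch^*(P_K)$ for every extension $K/k$.
The fibres of $\varphi$ are translates of $P$.
By \ref{fibr} again, these monomials generate $\Ch^*(G)$ over $\Ch^*(G/P)$.

By Lemma~\ref{split} and \ref{ideal} we have $N_\BB(G)=0$. Hence $\varphi^*$ kills $N_\BB(G/P)$.
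Over the residue field of a point outside the relative Bruhat cells the rank of $G$ increases,
so $G$ is $p$-split there by \ref{tits}.
The relative cells are affine spaces. Therefore their closures span $\Ch^*(G/P)$ modulo $N_\BB(G/P)$.
\end{proof}

\begin{prop}\label{isotr}
The presentations of Theorem~\ref{main} hold for $(E_7,3)$, for $(E_6,2)$, and for $(F_4,2)$ with $f_5(\xi)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{split} we may assume that $G$ is as in \ref{levi}.
The tangent bundle of a homogeneous space of $G$ becomes trivial on $G$, so its Chern classes pull back to zero.
On homogeneous spaces we compute modulo $N_\BB$.

\emph{The pair $(E_7,3)$.}
There are two cells, the open one and a point.
The top Chern class of $G/P$ has degree $56$, which is prime to $3$. So the point pulls back to zero.
By Lemma~\ref{span} the restriction $\Ch^*(G)\to\Ch^*(H)$ is an isomorphism.

\emph{The pair $(E_6,2)$.}
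Here $G/P$ is the variety of incident pairs of a point and a line in the projective plane $\Pi$ over $O$.
The plane $\Pi$ has relative cells of dimensions $0$, $8$ and $16$.
A line $Q\subset\Pi$ is an $8$-dimensional quadric with relative cells of dimensions $0$ and $8$.
Two lines in general position meet transversally in one point.
So the normal bundle $\mathcal N$ of $Q$ has $\deg c_8(\mathcal N)=1$.
Classes on $Q$ of codimension strictly between $0$ and $8$ lie in $N_\BB(Q)$. Hence modulo $2$
$$
\deg\big(c_8(T_\Pi)\cdot[Q]\big)=\deg c_8(T_Q)+\deg c_8(\mathcal N)=10+1\ne0.
$$
Thus $c_8(T_\Pi)=[Q]$ modulo $N_\BB(\Pi)$, and $[Q]$ pulls back to zero on $G$.
The same holds for the dual plane.
Every proper relative Schubert variety of $G/P$ is a transversal intersection of preimages of lines in these two planes.
So all of them pull back to zero, and again $\Ch^*(G)\simeq\Ch^*(H)$.

\emph{The pair $(F_4,2)$.}
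There are two cells and $\dim G/P=15$. Let $z\in\Ch^{15}(G)$ be the pull-back of the point.
Then $\Ch^*(G)$ is spanned by the sixteen monomials that divide $x_3^3x_5z$.
They have distinct degrees, and none of them has degree $10$, $12$ or $30$.
So $x_5^2=x_3^4=x_{15}^2=0$, and $x_{15}$ is a multiple of $z$.
It remains to show that $x_3^3x_5x_{15}\ne0$.

We may check this over $K=k(t)$. Reduced Albert algebras are classified by $r$ and $f_5$ (see \cite[Part I, \S22]{GMS}).
So $\xi_K$ is the class of the algebra of $3\times3$ matrices over $O$ that are hermitian for $\langle1,-1,t\rangle$.
The second diagonal idempotent gives a reduction of $\xi_K$ to $Spin_9$.
The corresponding subgroup of $G_K$ is $Spin(\langle1\rangle\perp t\pi)$, where $\pi$ is the norm form of $O$.
It is $2$-anisotropic by Springer's theorem.
By Proposition~\ref{degree} the class $x_3^3x_5x_7x_{15}$ is non-zero on this subgroup.
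Hence $x_3^3x_5x_{15}\ne0$ on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After Corollary~\ref{four} and Proposition~\ref{isotr}, the only presentation left is that for $(F_4,2)$ with $f_5(\xi)\ne0$.
In this case $G$ is $2$-anisotropic.
If $G_K$ is isotropic, then $\Ch^*(G_K)$ is generated by $x_3$, $x_5$ and $x_{15}$ by Proposition~\ref{isotr}.
So Theorem~\ref{aniso} applies.

The group $\CH^{>0}(G_s)$ is finite, so $\CH^{>0}(G)$ has finite exponent by a transfer argument.
Let $V$ be its $p$-primary part, and let $V_0\subset V$ be spanned by the monomials in the integral classes of Example~\ref{gens}.
We have shown that $V=V_0+pV$. Hence $V=V_0$, and $V_0$ is killed by $p$.
\end{proof}

The next result is the analogue of the main theorem of \cite{KM}.
For the four pairs of Corollary~\ref{four} and $G$ not $p$-split, the motive of $\BB$ with $\ff_p$-coefficients is a sum of
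shifts of one indecomposable motive $\mathcal R$, the Rost motive (see \cite{PSZ}).

\begin{cor}\label{motive}
Let $(G_s,p)$ be one of these four pairs and suppose that $G$ is not $p$-split. Then, with $\ff_p$-coefficients,
$$
M(\bar G)\simeq\bigoplus_M\ff_p(\deg b^M)\ \oplus\ \bigoplus_i\mathcal R(i)^{\oplus n_i}
$$
for some integers $n_i\ge0$. In particular, $M(\bar G)$ has exactly $p^\ell=|A|$ Tate summands.
\end{cor}

\begin{proof}
Extend each $b^M$ to a class $\bar b^M$ on $\bar G$. By \eqref{expand} the classes $b^M$ and $\lambda^{-1}b^{M^*}$ are dual bases.
So $\tau=\lambda^{-1}\sum_M\bar b^M\times\bar b^{M^*}$ is a projector, and it defines the first summand.

By \eqref{diag} the complementary projector is supported on the boundary of $\bar G\times\bar G$.
So it lies in $N_\BB(\bar G\times\bar G)$, and its image is a direct summand of $M(\BB\times\bar G)$.
The fibration $\BB\times\bar G\to\BB$ is Zariski locally trivial with cellular fibre $\bar G_s$.
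Hence $M(\BB\times\bar G)$ is a sum of shifts of $M(\BB)$ (see \cite[\S3]{PSZ}).
We conclude by the Krull--Schmidt theorem for such motives \cite{CM}.
\end{proof}

\begin{ex}\label{real}
Let $G$ be the anisotropic real group of type $G_2$ or $F_4$.
The Borel--Haefliger map $\CH^*(G)/2\to H^*(G(\rr),\ff_2)$ is a ring homomorphism that sends $[e]$ to the class of a point.
It is injective, because the degree pairing on the source is non-degenerate.
The target has dimension $8$ for $G_2$ and $32$ for $F_4$ (see \cite[Ch.~VII]{MT}), and so does the source.
Therefore
$$
\CH^*(G)/2\simeq H^*(G(\rr),\ff_2).
$$
\end{ex}

We close with a remark on the scope of the method.

\begin{rem}
The classes $\theta_I(a)$ exist for every group, but the computation needs two further inputs.
One is a supply of invariants large enough for Proposition~\ref{degree}.
We do not have it for $(E_7,2)$, $(E_8,2)$ and $(E_8,3)$.
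The other is Lemma~\ref{points}, whose proof uses the triviality of $R$-equivalence.
That triviality fails in general. By Baek and Merkurjev \cite{BM}, it fails over a suitable extension for
$SL_1(D)$ whenever the index of $D$ is not square-free.
\end{rem}


\end{document}
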